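\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\Fb{\overline F}
\newcommand\one{\mathbf 1}
\newcommand\eqL{\overset{\mathcal L}{=}}

\title[Worst-case QuickSelect density]{The limit law of worst-case {\tt QuickSelect}:\\ log-concavity, tails, and a local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{{\tt QuickSelect}, worst-case {\tt Find}, densities, log-concavity, integral equations, tails of distributions, local limit theorem}

\begin{document}

\begin{abstract}
Let $T_n$ be the number of key comparisons used by {\tt QuickSelect} on a randomly ordered list of $n$ keys when the target rank is the most expensive one for that list. It is known that $T_n/n$ converges in law to a random variable $S$. We prove that $S$ has an infinitely differentiable density $f$ that is bounded by $9/16$ and strictly log-concave on $(2,\infty)$, with mode in $(3,4)$. We determine $\P(S>x)$ and $f(x)$ up to a factor $1+o(1)$ as $x\to\infty$; previously the tail was known to first order on the logarithmic scale. We also find the logarithmic asymptotics of the left tail. Finally, we show that the Kolmogorov--Smirnov and Wasserstein distances between $T_n/n$ and $S$ are of exact order $n^{-1}\ln n$, and we prove a local limit theorem with an error term of optimal order.
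\end{abstract}

\maketitle

\section{Introduction and summary}

\subsection{Introduction}

The algorithm {\tt QuickSelect}, introduced by Hoare~\cite{Hoare} under the name {\tt Find}, locates the key of rank $m$ in a list of $n$ distinct keys. It compares the first key with all the others and, unless that key is the target, continues in the sublist (of smaller or of larger keys) containing the target. Suppose that the list is in uniformly random order and that sublists inherit this order. Write $C_{n,m}$ for the number of comparisons. Our subject is
\[
T_n:=\max_{1\le m\le n}C_{n,m},
\]
the cost when an adversary chooses the rank after seeing the list. We have $T_0=0$ and
\begin{equation}\label{Trec}
T_n\eqL n-1+\max\{T'_{I},\,T''_{n-1-I}\},\qquad n\ge1,
\end{equation}
where $I$ is uniform on $\{0,\dots,n-1\}$ and the sequences $(T'_i)$ and $(T''_i)$ are copies of $(T_i)$, all three being independent.

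The limit of $T_n/n$ is built as follows. Attach independent Uniform$(0,1)$ random variables $U_v$ to the nodes $v$ of the infinite binary tree. Put $\Delta_v:=1$ at the root, $\Delta_{v0}:=U_v\Delta_v$ and $\Delta_{v1}:=(1-U_v)\Delta_v$, and let
\begin{equation}\label{Sdef}
S:=\sup_{\gamma}\sum_{v\in\gamma}\Delta_v,
\end{equation}
where $\gamma$ ranges over the infinite paths from the root. Always following the larger child shows that $S\ge2$. Since $\E\sum_{|v|=k}\Delta_v^p=[2/(p+1)]^k$, for $p\ge2$ we have
\[
\|S\|_p\le\sum_{k\ge0}[2/(p+1)]^{k/p}=O(p/\ln p).
\]
Hence the moment generating function of $S$ is everywhere finite. Splitting at the root gives
\begin{equation}\label{fix}
S\eqL 1+\max\{US',\,(1-U)S''\},
\end{equation}
where $U$ is uniform, $S'$ and $S''$ are copies of $S$, and the three are independent.

Gr\"ubel and R\"osler~\cite{GR} proved a functional limit theorem for the cost of {\tt QuickSelect}, with the quantile $t$ of the target as parameter. The supremum of their limit process $Z(t)$ has the law of $S$, and $T_n/n$ converges to it in distribution. Devroye~\cite{Devroye} proved this convergence directly and bounded the moments and the right tail of $S$. Fill and Matterer~\cite{FM} obtained convergence in $L^p$ for a wide class of cost functions. Equation~\eqref{fix} is a basic example of the max-type equations surveyed by Aldous and Bandyopadhyay~\cite{AB}, and R\"uschendorf and Schopp~\cite{RS} gave exponential tail bounds for equations of this kind.

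P{\l}echa~\cite{Plecha} has the sharpest earlier result on the law of $S$ that we know of. He identified the leading term $x\ln x$ of $-\ln\P(S>x)$, and he set up a scheme for computer-assisted upper bounds on $\E S$. To our knowledge, the shape of the law, the precise size of its tails, and the rate at which $T_n/n$ approaches it have remained open.

Fill and Janson~\cite{FJ1,FJ2} raised questions of this kind for {\tt QuickSort}. They asked whether the limiting density is unimodal or even log-concave, what the rate of convergence is, and whether a local limit theorem holds. Bollob\'as, Fill and Riordan~\cite{BFR} proved such a local limit theorem. Here we answer all three questions for worst-case {\tt QuickSelect}.

Fill and Hung~\cite{FH} studied $Z(t)$ for fixed $t$, leaving the worst case aside. They proved that it has a bounded density, Lipschitz continuous for $0<t<1$, with right tail $\exp[-x\ln x-x\ln\ln x+O(x)]$. Their method is to condition on a later state of the recursion, so that the first few steps have an explicit conditional density. Mixing then gives the density, together with an integral equation that can be used to improve what is known about it.

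We take this idea from~\cite{FH}, with one change. Fill and Hung condition on the search interval after three steps. For us the path followed depends on the whole tree, so we condition instead on the worst-case costs of the sublists. One step then suffices for the limit law, and two steps suffice for the local limit theorem.

Throughout, $F$ is the distribution function of $S$, $\Fb:=1-F$, and
\[
D:=\left(\frac1{S'}+\frac1{S''}\right)^{-1}.
\]
Note that $1\le D\le(S'+S'')/4$. Moreover, if $D>x$, then the smaller of $S'$ and $S''$ exceeds $x$ and the larger exceeds $2x$. We write $\E[X;A]$ for $\E[X\one(A)]$.

\subsection{Summary}

In Section~\ref{S:density} we construct the density $f$ of $S$ and prove that it is infinitely differentiable. Section~\ref{S:int} contains two integral equations and some numerical bounds. Our main result on the shape of the law, Theorem~\ref{T:lc} in Section~\ref{S:lc}, is that $(\ln f)''<0$ on $(2,\infty)$. In Section~\ref{S:right} we use it to find asymptotic equivalents for $f(x)$ and $\Fb(x)$ (Theorem~\ref{T:right}). In particular,
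\[
\P(S>x)=\exp[-x\ln x-x\ln\ln x+(1+\ln2)x+o(x)].
\]
The left tail is treated in Section~\ref{S:left}. In Section~\ref{S:finite} we return to finite $n$. There we find the exact order of the rate of convergence (Theorem~\ref{T:rate}) and prove (Theorem~\ref{T:llt}) that, uniformly in $k$,
\[
\P(T_n=k)=n^{-1}f(k/n)+O(n^{-2}\ln n).
\]

\section{Construction and smoothness of the density function}\label{S:density}

In this section we obtain a formula for the density of $S$ by conditioning on $(S',S'')$ in~\eqref{fix}. That some density exists is easy to see; what matters later is the formula.

\begin{theorem}\label{T:density}
The random variable $S$ has a density $f\in C^\infty(\mathbb R)$. It vanishes on $(-\infty,2]$ and is positive on $(2,\infty)$. Both $f$ and each of its derivatives decay faster than every power. For $x>0$,
\begin{align}
f(x+1)&=2\E[1/S';\,D<x<S']\label{f1}\\
&=2\E[1/S;\,S>x]-\E[1/D;\,D>x],\label{f2}\\
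xf'(x+1)&=g(x)-2f(x),\label{ode}
\end{align}
where $g$ is the density of $D$. The function $g$ is smooth, and it is positive on $(1,\infty)$.
\end{theorem}

\begin{proof}
Given $(S',S'')$, the function $u\mapsto\max\{uS',(1-u)S''\}$ decreases from $S''$ to $D$ with slope $-S''$ and then increases to $S'$ with slope $S'$. The maximum in~\eqref{fix} therefore has conditional density
\[
\frac{\one(D<x<S')}{S'}+\frac{\one(D<x<S'')}{S''}.
\]
Mixing shows that $S$ has the density~\eqref{f1}. The change of variables $(S',S'')=(x/u,\,x/(1-u))$ then shows that $D$ has the density
\begin{equation}\label{g}
g(x)=x\int_0^1 f\Big(\frac xu\Big)f\Big(\frac x{1-u}\Big)\frac{\dd u}{u^2(1-u)^2}.
\end{equation}
Since $S$ and $D$ have no atoms, \eqref{f2} follows and $f$ is continuous. Also $f(x+1)=0$ for $x\le1$, and $f(x+1)\le2\Fb(x)/x$ decays faster than every power.

Suppose that $f\in C^k$ and that $f,\dots,f^{(k)}$ decay faster than every power. For $j\le k$ and every $N$, the $j$th derivative of $x\mapsto f(x/u)$ is $O(u^{N-j}x^{-N})$. So we may differentiate~\eqref{g} under the integral $k$ times, and $g$ has the same properties as $f$. Differentiating~\eqref{f2} gives~\eqref{ode}, which carries these properties of $f$ from $k$ to $k+1$.

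By~\eqref{fix}, the essential infimum $s_0$ of $S$ satisfies $s_0=1+s_0/2$ and the essential supremum $s_1$ satisfies $s_1=1+s_1$. Thus $s_0=2$ and $s_1=\infty$. Up to a null set, the event in~\eqref{f1} contains $\{S'<2x,\,S''<2x\}$ if $1<x\le2$, and it contains $\{S''<x<S'\}$ if $x>2$. This proves positivity of $f$. Positivity of $g$ follows from~\eqref{g}.
\end{proof}

Conditioning on $U$ instead gives
\begin{equation}\label{Feq}
F(x+1)=\int_0^1F\Big(\frac xu\Big)F\Big(\frac x{1-u}\Big)\dd u .
\end{equation}

\section{Integral equations and numerical bounds}\label{S:int}

In this section we derive two integral equations and use them to get the estimates needed in Section~\ref{S:lc}.

\begin{proposition}\label{P:int}
For $x\ge0$ we have
\begin{align}
xf(x+1)&=2\Fb(x)-\Fb(x+1)-\P(D>x),\label{I1}\\
x\Fb(x+1)&=2\int_x^{x+1}\Fb(y)\dd y-\E(D-x)^+.\label{I2}
\end{align}
Moreover, $\E D=2$, $\E S\ge4$, and
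\[
\sup f\le K:=\E(1/D)=2\E(1/S)\le 9/16.
\]
\end{proposition}

\begin{proof}
Integrating~\eqref{f2} gives $\Fb(x+1)=2\E(1-x/S)^+-\E(1-x/D)^+$. Together with~\eqref{f2}, this is~\eqref{I1}. Hence the derivative of $x\Fb(x+1)$ equals $2\Fb(x+1)-2\Fb(x)+\P(D>x)$, and integration over $(x,\infty)$ gives~\eqref{I2}. Taking $x=0$ shows that $\E D=2$. Then $D\le(S'+S'')/4$ gives $\E S\ge4$.

By~\eqref{f2} we have $f\le K$ and $3\E(S-1)^2=2\E S^2-\E D^2$. The latter identity says that $\E(S-3)^2=6-\E D^2\le2$, whence $\E(S-4)^2\le1$. For $s\ge2$,
\[
\frac1s\le\frac14-\frac{s-4}{16}+\frac{(s-4)^2}{32}.
\]
Thus $\E(1/S)\le9/32$.
\end{proof}

\begin{lemma}\label{L:num}
Let $f^*(x):=\sup_{y\ge x}f(y)$. Then:

{\rm(a)} $\Fb(5)\le4\ln(4/3)-1<0.151$ and $\Fb(6)<1/16$;

{\rm(b)} $g(x)\le8\Fb(2x)f^*(x)$ for $x>0$;

{\rm(c)} $f^*(x)\le\frac87f(x)$ for $x\ge4$.
\end{lemma}

\begin{proof}
(a) Let $G(x):=\Fb(x+1)$. By~\eqref{I2}, $xG(x)\le2\int_{x-1}^xG$. Define
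\[
W(x):=\begin{cases}1,&1\le x\le2,\\ 2-\frac12x,&2\le x\le3,\\ 5-\frac32x+x\ln(x/3),&3\le x\le4.\end{cases}
\]
Then $xW(x)=2\int_{x-1}^xW$ on $[2,4]$: this holds at $x=2$, and $xW'(x)=W(x)-2W(x-1)$ for $2<x<4$. The function $\delta:=(G-W)^+$ vanishes on $[1,2]$ and therefore satisfies $\delta(x)\le\int_2^x\delta$ on $[2,4]$. By Gronwall's inequality it vanishes there too. So $G(4)\le W(4)=4\ln(4/3)-1$, and $G(5)\le\frac25G(4)<1/16$.

(b) By symmetry, \eqref{g} is twice the integral over $0<u<1/2$. On this range $(1-u)^{-2}f(x/(1-u))\le4f^*(x)$, and the remaining factor $xu^{-2}f(x/u)$ integrates to $\Fb(2x)$.

(c) The function $\varphi(x):=2\E[1/S;\,S>x]$ is nonincreasing, so $f^*(x+1)\le\varphi(x)$ by~\eqref{f2}. Since $1/D\le2/\min\{S',S''\}$,
\[
\E[1/D;\,D>x]\le4\E[1/S';\,S'>x,\ S''>2x]=2\Fb(2x)\varphi(x).
\]
For $x\ge3$, part (a) and~\eqref{f2} now give $f(x+1)\ge\frac78\varphi(x)$.
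\end{proof}

\section{Log-concavity of the density function}\label{S:lc}

In this section we determine the shape of $f$.

\begin{theorem}\label{T:lc}
We have $(\ln f)''<0$ on $(2,\infty)$. In particular, the law of $S$ is strongly unimodal. Its unique mode lies in $(3,4)$.
\end{theorem}

The proof has two stages. In Section~\ref{S:ratio} we show that the transformation in~\eqref{fix} preserves log-concavity of the survival function of the \emph{reciprocal} $1/S$. This yields a one-sided bound on $g'$. In Section~\ref{S:first} we combine that bound with~\eqref{ode} to exclude a first point at which $(\ln f)''$ vanishes.

\subsection{A monotone ratio}\label{S:ratio}

A convolution of log-concave functions is log-concave. We need the stronger fact that a self-convolution on the half-line remains log-concave after division by $t$.

\begin{lemma}\label{L:conv}
If $P:[0,\infty)\to[0,1]$ is log-concave, then so is
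\[
Q(t):=\int_0^1P(ut)P((1-u)t)\dd u,\qquad t>0.
\]
\end{lemma}

\begin{proof}
Extend $P$ by zero, convolve it with narrow Gaussian densities, and restrict to $[0,\infty)$. By bounded convergence, it suffices to treat the resulting functions, which are smooth, positive and log-concave. Let
\[
Y(t):=\tfrac12tQ(t)=\int_0^{t/2}P(a)P(t-a)\dd a.
\]
We must show that $(\ln Y)''(t)\le-t^{-2}$. Fix $t$. Multiplying $P(s)$ by $e^{cs}$ does not change $(\ln Y)''$, so we may assume that $P'(t/2)=0$. For $0\le a\le t/2$ put
\[
\pi(a):=P(a)P(t-a),\qquad\alpha(a):=\frac{P'(a)}{P(a)},\qquad\beta(a):=-\frac{P'(t-a)}{P(t-a)}.
\]
Both $\alpha$ and $\beta$ are nonnegative and nonincreasing, and $\pi'=(\alpha+\beta)\pi$. With all integrals taken over $(0,t/2)$, let
\[
b:=\int\beta\pi,\qquad N:=\pi(t/2)=\pi(0)+\int\alpha\pi+b.
\]
Then $Y'(t)=\frac12N-b$. Differentiating again and integrating by parts gives
\[
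Y''(t)=\int P(a)P''(t-a)\dd a=-\beta(0)\pi(0)-\int\alpha\beta\pi.
\]
We have $Y\beta(0)\ge b$. Chebyshev's inequality for similarly ordered functions gives $Y\int\alpha\beta\pi\ge b\int\alpha\pi$. Hence $-YY''\ge b(N-b)$, and so
\[
(Y')^2-YY''\ge N^2/4\ge Y^2/t^2,
\]
where the last step uses $\pi\le N$.
\end{proof}

\begin{lemma}\label{L:H}
The function $H(s):=\P(1/S\ge s)$ is log-concave on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $S_k$ be defined as in~\eqref{Sdef}, using only nodes of depth at most $k$, and let $H_k(s):=\P(1/S_k\ge s)$. Then $H_0$ is the indicator of $[0,1]$, and $H_k\to H$ pointwise. Let $Q_k$ be the function of Lemma~\ref{L:conv} for $P=H_k$. As in~\eqref{Feq}, we have $H_{k+1}(s)=Q_k(s/(1-s))$ for $0<s<1$, while $H_{k+1}(s)=0$ for $s\ge1$. Since $Q_k$ is nonincreasing and $s/(1-s)$ is convex, induction shows that every $H_k$ is log-concave.
\end{proof}

Define
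\[
A(x):=\E[1/D;\,D<x],\qquad B(x):=2\E[1/S;\,S<x],\qquad\lambda(x):=\frac{xg(x)}{A(x)},
\]
the last for $x>1$. By~\eqref{f2},
\begin{equation}\label{AB}
f(x+1)=A(x)-B(x),\qquad \frac{A'(x)}{A(x)}=\frac{\lambda(x)}{x^2}.
\end{equation}

\begin{proposition}\label{P:lambda}
The function $\lambda$ is positive and nonincreasing on $(1,\infty)$. Moreover, $f(3)\ge K/e$.
\end{proposition}

\begin{proof}
By a theorem of Barlow, Marshall and Proschan~\cite{BMP}, a sum of independent nonnegative random variables with log-concave survival functions has a log-concave survival function. By Lemma~\ref{L:H}, this applies to $\Sigma:=1/D=1/S'+1/S''$. So on $(0,1)$ its hazard rate $h(t)$ is nondecreasing, and hence its mean residual life $\mu(t):=\E[\Sigma-t\mid\Sigma>t]$ is nonincreasing.

Let $\Sigma^*$ have the size-biased law of $\Sigma$. Then
\[
K\P(\Sigma^*>t)=A(1/t)=[t+\mu(t)]\P(\Sigma>t).
\]
The hazard rate of $\Sigma^*$ is therefore
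\[
\lambda(1/t)=\frac{h(t)}{1+\mu(t)/t},
\]
which is nondecreasing in $t$. This proves the first assertion.

It also shows that $\Theta(t):=-\ln\P(\Sigma^*>t)$ is convex on $(0,1)$. The variable $\Theta(\Sigma^*)$ is standard exponential, and $\E\Sigma^*\ge\E\Sigma\ge1/\E D=1/2$. By Jensen's inequality $\Theta(1/2)\le1$. Since $B(2)=0$, we get $f(3)=A(2)\ge K/e$.
\end{proof}

\subsection{Proof of log-concavity}\label{S:first}

Write $\sigma:=f'/f$. For $x>2$ put
\begin{gather*}
r=r(x):=\frac{f(x)}{f(x+1)},\qquad\rho=\rho(x):=\frac{g(x)}{f(x)},\\
\Phi(x):=x\sigma(x)+(1-\rho)(2r-1).
\end{gather*}
In this notation \eqref{ode} reads
\begin{equation}\label{score}
x\sigma(x+1)=(\rho-2)r.
\end{equation}

\begin{lemma}\label{L:crit}
For $x>2$ we have $\sigma'(x+1)\le-2rx^{-2}\Phi(x)$.
\end{lemma}

\begin{proof}
Differentiating $\sigma(x+1)=[g(x)-2f(x)]/[xf(x+1)]$ gives
\begin{align*}
xf(x+1)\sigma'(x+1)&=g(x)\Big[\frac{g'(x)}{g(x)}-\frac1x-\sigma(x+1)\Big]\\
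&\qquad-2f(x)\Big[\sigma(x)-\frac1x-\sigma(x+1)\Big].
\end{align*}
Since $g=\lambda A/x$ and $\lambda$ is nonincreasing, $g'/g\le\lambda/x^2-1/x$. By~\eqref{ode} and~\eqref{AB},
\[
\frac{\lambda(x)}{x^2}-\sigma(x+1)=\frac{2f(x)/x-\lambda(x)B(x)/x^2}{f(x+1)}\le\frac{2r}x.
\]
The first bracket is thus at most $2(r-1)/x$. Using~\eqref{score} in the second bracket, we obtain
\[
xf(x+1)\sigma'(x+1)\le-\frac{2f(x)}x\big[x\sigma(x)-1+(2-\rho)r-\rho(r-1)\big].
\]
The last bracket equals $\Phi(x)$.
\end{proof}

Case~3 below follows the pattern of Hildebrand's inductive proof~\cite{Hil} that the Dickman function is log-concave.

\begin{proof}[Proof of Theorem~\ref{T:lc}]
Since $B$ vanishes on $(1,2]$, \eqref{AB} gives
\begin{equation}\label{init}
\sigma(y)=\lambda(y-1)/(y-1)^2,\qquad2<y\le3.
\end{equation}
Thus $\sigma>0$ and $\sigma'<0$ on $(2,3]$. Let $x+1\in(3,\infty]$ be the first point at which $\sigma'\ge0$, and suppose that it is finite. By Lemma~\ref{L:crit}, we get a contradiction if we show that $\Phi(x)>0$.

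Because $\sigma$ decreases on $[x,x+1]$,
\begin{equation}\label{lnr}
\sigma(x)\ge\int_x^{x+1}\sigma(y)\dd y=-\ln r.
\end{equation}
If $r\le1/2$, then $x\sigma(x)>2\ln2>1$ and $(1-\rho)(2r-1)\ge-1$, so $\Phi(x)>0$. From now on we assume $r>1/2$.
\smallskip

\noindent\emph{Case} 1: $2<x\le3$. Put $\eta:=x\sigma(x)>0$. By~\eqref{init} and the monotonicity of $\lambda$,
\[
\frac{\lambda(x)}x\le\frac{(x-1)^2}{x^2}\,\eta\le\frac49\eta.
\]
By~\eqref{init} again, $y\sigma(y)\ge\eta$ for $2<y\le x$. Hence
\[
B(x)=2\int_2^x\frac{f'(y)}{y\sigma(y)}\dd y\le\frac{2f(x)}\eta.
\]
It follows from~\eqref{AB} that
\[
\rho=\frac{\lambda(x)}x\cdot\frac{f(x+1)+B(x)}{f(x)}\le\frac{4\eta}{9r}+\frac89.
\]
Therefore $\Phi(x)\ge\eta-\frac{4\eta}{9r}(2r-1)>\eta/9>0$.
\smallskip

We have now proved unconditionally that $\sigma'<0$ on $(2,4]$, and we pause to draw some consequences. Let $3\le y\le4$. If $\sigma(y)\ge0$, then $f(y)\ge f(3)\ge K/e\ge f^*(y)/e$. If $\sigma(y)<0$, then $f$ decreases on $[y,4]$, and Lemma~\ref{L:num}(c) gives $f^*(y)\le\frac87f(y)$. The latter bound also holds for $y\ge4$. By Lemma~\ref{L:num}(a)--(b),
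\begin{equation}\label{rho}
\rho(y)\le8e\Fb(6)<2,\qquad y\ge3.
\end{equation}
So \eqref{score} shows that $f'<0$ on $[4,\infty)$, and every mode lies in $(3,4)$.

In particular $\Fb$ is convex on $[4,\infty)$. There \eqref{I2} gives $y\Fb(y+1)\le\Fb(y)+\Fb(y+1)$, that is,
\begin{equation}\label{step}
\Fb(y+1)\le\Fb(y)/(y-1),\qquad y\ge4.
\end{equation}
With Lemma~\ref{L:num}(a), this yields $8\Fb(6)<0.302$ and $8\Fb(8)<0.011$. Consequently
\begin{equation}\label{line}
8\Fb(2y)\le1-\frac y{4.3},\qquad3\le y\le4,
\end{equation}
since the inequality holds at both endpoints and its left side is convex.
\smallskip

\noindent\emph{Case} 2: $3<x\le4$. By~\eqref{rho} we have $\rho<0.302\,e<1$, so $\Phi(x)>0$ if $\sigma(x)\ge0$. Suppose $\sigma(x)<0$. Then $f$ decreases on $[x,\infty)$, so $f^*(x)=f(x)$. Lemma~\ref{L:num}(b) and~\eqref{line} give $1-\rho\ge x/4.3$. By concavity of the logarithm and $\ln2.15<0.766$,
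\[
\ln r\le\frac r{2.15}+\ln2.15-1<\frac{2r-1}{4.3}.
\]
Now \eqref{lnr} gives $\Phi(x)\ge x[(2r-1)/4.3-\ln r]>0$.
\smallskip

\noindent\emph{Case} 3: $x>4$. Put $\nu:=-\sigma(x)>0$, $M:=\int_x^{x+1}f$, and $R:=\Fb(x+1)-\P(D>x)$. Equations \eqref{I1} and~\eqref{I2} give
\[
xf(x+1)=2M+R,\qquad(x-2)\Fb(x+1)\le2\int_0^1uf(x+u)\dd u.
\]
On $[x,x+1]$ we have $\nu f\le-f'$. Hence $\nu M\le f(x)-f(x+1)$ and, after an integration by parts,
\[
\nu(x-2)\Fb(x+1)\le2M-2f(x+1)=(x-2)f(x+1)-R.
\]
Combining these,
\[
\nu xf(x+1)\le2\nu M+\nu\Fb(x+1)\le2f(x)-f(x+1)-\frac R{x-2}.
\]
Therefore
\begin{align*}
f(x+1)\Phi(x)&=-\nu xf(x+1)+(1-\rho)[2f(x)-f(x+1)]\\
&\ge\frac R{x-2}-2g(x).
\end{align*}
Here $\P(D>x)\le2\Fb(2x)$. By~\eqref{f2} we have $f^*(x)\le2/(x-1)$, so Lemma~\ref{L:num}(b) gives $2(x-2)g(x)\le32\Fb(2x)$. By~\eqref{step}, $\Fb(2x)\le\Fb(x+4)\le\Fb(x+1)/120$. Altogether,
\[
(x-2)f(x+1)\Phi(x)\ge\Fb(x+1)-34\Fb(2x)>0.
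\]
This completes the proof.
\end{proof}

\begin{remark}
Log-concavity is raised as a possibility for the limiting {\tt QuickSort} density in~\cite{FJ1} and for the densities of $Z(t)$ in~\cite{FH}. Our proof depends on~\eqref{ode} and does not settle either of those questions.
\end{remark}

\section{Right-tail asymptotics}\label{S:right}

In this section we find asymptotic equivalents for $\Fb$ and $f$. They have the form of de~Bruijn's formula~\cite{dB} for the Dickman function. Let
\[
m(\theta):=\E e^{\theta(S-1)},\qquad m_D(\theta):=\E e^{\theta D},\qquad J(\theta):=2\int_0^\theta\frac{e^s-1}s\dd s.
\]
For $x>2$ let $\xi=\xi(x)$ be the positive solution of $2(e^\xi-1)=x\xi$, so that $J'(\xi)=x$. Let $\gamma$ denote Euler's constant.

\begin{theorem}\label{T:right}
As $x\to\infty$,
\[
\Fb(x+1)\sim\frac{\kappa}{\sqrt{2\pi x}}\exp[-x\xi+J(\xi)]\qquad\text{and}\qquad f(x+1)\sim\xi\,\Fb(x+1),
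\]
where
\[
\kappa:=\exp\left\{\gamma+\int_0^\infty\Big[e^{-\theta}-\frac{m_D(\theta)}{m(\theta)}\Big]\frac{\dd\theta}\theta\right\}\in[e^\gamma,\infty).
\]
In particular, both $\Fb(x)$ and $f(x)$ are of the form
\begin{equation}\label{three}
\exp\Big[-x\ln x-x\ln\ln x+(1+\ln2)x+O\Big(\frac{x\ln\ln x}{\ln x}\Big)\Big].
\end{equation}
\end{theorem}

We first treat the moment generating function.

\begin{lemma}\label{L:mgf}
As $\theta\to\infty$ we have $m(\theta)\sim\kappa\,\theta e^{J(\theta)}$.
\end{lemma}

\begin{proof}
By~\eqref{f2},
\[
\theta m(\theta)=2\E\frac{e^{\theta S}-1}S-\E\frac{e^{\theta D}-1}D,
\]
and so $(\theta m)'=2e^\theta m-m_D$. For $\Psi(\theta):=\ln[m(\theta)/\theta]-J(\theta)$ this says that
\[
\Psi'(\theta)=-\frac{m_D(\theta)}{\theta m(\theta)}.
\]
Since $D\le(S'+S'')/4$ and $\E S\ge4$, two applications of Jensen's inequality give
\[
m_D(\theta)\le(\E e^{\theta S/4})^2\le[e^\theta m(\theta)]^{1/2}\qquad\text{and}\qquad m(\theta)\ge e^{3\theta}.
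\]
Thus $0<m_D/m\le e^{-\theta}$. The integrand in the definition of $\kappa$ is therefore nonnegative and integrable at infinity, and it is bounded near $0$. As $\theta\downarrow0$ we have $\Psi(\theta)=-\ln\theta+o(1)$ and $\int_\theta^\infty s^{-1}e^{-s}\dd s=-\gamma-\ln\theta+o(1)$. Integrating $\Psi'$ now gives $\Psi(\infty)=\ln\kappa$.
\end{proof}

To pass from $m$ to $f$ we show that the tilted laws are asymptotically normal, a Tauberian method used, for example, by Feigin and Yashchin~\cite{FY}. Log-concavity makes the conclusion local.

\begin{proof}[Proof of Theorem~\ref{T:right}]
Let $V:=J''(\xi)$. Then $V\sim x$, and $J''(\xi+o(1))\sim V$. Let $X$ have density $e^{\xi y}f(y+1)/m(\xi)$. By Lemma~\ref{L:mgf} and Taylor's formula, for each real $s$,
\[
\E\exp\Big[s\,\frac{X-x}{\sqrt V}\Big]=e^{-sx/\sqrt V}\,\frac{m(\xi+s/\sqrt V)}{m(\xi)}\to e^{s^2/2}.
\]
So $(X-x)/\sqrt V$ converges in law to the standard normal distribution. Its density is log-concave by Theorem~\ref{T:lc}. Log-concave densities that converge in law to a continuous density converge to it uniformly \cite[Proposition~2]{CS}. Consequently
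\[
f(x+y+1)=\frac{m(\xi)e^{-\xi x}}{\sqrt{2\pi V}}\,e^{-\xi y}\big[e^{-y^2/(2V)}+o(1)\big]
\]
uniformly in real $y$. Taking $y=0$, and then integrating over $y>0$, proves the two equivalents. Finally, \eqref{three} follows from
\[
\xi=\ln x+\ln\ln x-\ln2+O\Big(\frac{\ln\ln x}{\ln x}\Big),\qquad J(\xi)=x+O(x/\xi).\qedhere
\]
\end{proof}

\begin{remark}
The first three terms in~\eqref{three} coincide with the upper bound obtained in~\cite{FH} for the tail of $Z(t)$ at a single quantile $t$. That bound therefore survives maximization over all quantiles, and the maximum attains it.
\end{remark}

\section{Left-tail asymptotics}\label{S:left}

In this section we describe $F$ and $f$ near the left endpoint of the support.

\begin{theorem}\label{T:left}
There is a continuous function $\psi:(0,\infty)\to(0,\infty)$ with $\psi(2\varepsilon)=\psi(\varepsilon)$ such that, as $\varepsilon\downarrow0$, both $F(2+\varepsilon)$ and $f(2+\varepsilon)$ are of the form
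\[
\exp\big[-\psi(\varepsilon)/\varepsilon+O(\ln(1/\varepsilon))\big].
\]
\end{theorem}

\begin{proof}
Let $L(\varepsilon):=-\ln F(2+\varepsilon)$. This function is positive and decreasing, and it is convex by Theorem~\ref{T:lc}. Take $x=1+\varepsilon$ in~\eqref{Feq}, with $0<\varepsilon\le1$. By Lemma~\ref{L:H} the integrand $H(u/x)H((1-u)/x)$ is at most $F(2x)^2$. If $|u-\frac12|\le\delta\le\varepsilon/16$, then both $x/u$ and $x/(1-u)$ are at least $2x-8\delta$. Hence
\begin{equation}\label{L}
2L(2\varepsilon)\le L(\varepsilon)\le2L(2\varepsilon-8\delta)-\ln(2\delta).
\end{equation}
The choice $\delta=\varepsilon/16$ gives $\varepsilon^2L(\varepsilon)\le\frac89(\frac32\varepsilon)^2L(\frac32\varepsilon)+O(1)$. Thus $L(\varepsilon)=O(\varepsilon^{-2})$, and by convexity $|L'(\varepsilon)|=O(\varepsilon^{-3})$. The choice $\delta=\varepsilon^3/16$ in~\eqref{L} then gives
\[
0\le\varepsilon L(\varepsilon)-2\varepsilon L(2\varepsilon)=O(\varepsilon\ln(2/\varepsilon)).
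\]
It follows that $2^{-k}\varepsilon L(2^{-k}\varepsilon)$ converges as $k\to\infty$, locally uniformly in $\varepsilon>0$. The limit $\psi$ is continuous, satisfies $\psi(2\varepsilon)=\psi(\varepsilon)$, and obeys
\[
0\le\psi(\varepsilon)-\varepsilon L(\varepsilon)=O(\varepsilon\ln(2/\varepsilon)),\qquad0<\varepsilon\le1.
\]
This proves the claim for $F$. The claim for $f$ follows because $f(2+\varepsilon)/F(2+\varepsilon)=|L'(\varepsilon)|$ lies between $|L'(1)|>0$ and $O(\varepsilon^{-3})$.
\end{proof}

\section{Rate of convergence and local limit theorem for $T_n$}\label{S:finite}

In this section we compare $T_n$ with $nS$. We write $F_n(l):=\P(T_n\le l)$ and $p_n(k):=\P(T_n=k)$, and we interpret $F(l/0)$ as $1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Rate of convergence}

\begin{theorem}\label{T:rate}
As $n\to\infty$ we have $n\E S-\E T_n=\Theta(\ln n)$. The Kolmogorov--Smirnov distance between $T_n/n$ and $S$ is $\Theta(n^{-1}\ln n)$, and so is the Wasserstein distance $d_p$ for each $1\le p<\infty$.
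\end{theorem}

We couple the discrete and continuous models by rounding down. Couplings of this kind go back to Kodaj and M\'ori~\cite{KM} and Devroye~\cite{Devroye}. Put $n_v:=n$ at the root, $n_{v0}:=\lfloor U_vn_v\rfloor$ and $n_{v1}:=\lfloor(1-U_v)n_v\rfloor$. By~\eqref{Trec} we may take
\[
T_n=\max_\gamma\sum_{v\in\gamma}(n_v-1)^+.
\]
Induction on the depth shows that $n\Delta_v-|v|\le n_v\le n\Delta_v$. In particular, $T_n\le nS$.

\begin{lemma}\label{L:couple}
There are random variables $R_1\le R_2\le\cdots$ such that $nS-T_n\le R_n$ and $\|R_n\|_p=O(\ln(2n))$ for each $1\le p<\infty$. Moreover, $\E(nS-T_n)\ge c\ln n$ for large $n$.
\end{lemma}

\begin{proof}
Let $S_v$ be the copy of $S$ built from the subtree at $v$, so that $S_v=1+\max\{U_vS_{v0},(1-U_v)S_{v1}\}$. Starting from the root $v_0$, let $v_{j+1}$ be the child of $v_j$ that attains this maximum. Put $Y_j:=S_{v_j}$. Then
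\[
n_{v_j}Y_j\le n_{v_j}+(n_{v_{j+1}}+1)Y_{j+1}.
\]
Summing over those $j$ for which $n_{v_j}\ge1$ gives
\[
nS-T_n\le R_n:=\sum_{j\ge0}(1+Y_{j+1})\one(n\Delta_{v_j}\ge1).
\]

The choice of $v_1$ and the value of $Y_0$ depend on the subtree at $v_1$ only through $Y_1$. So, given $(Y_0,Y_1)$, that subtree has the law of the whole tree conditioned on $S=Y_1$. Thus $(Y_j)$ is a homogeneous Markov chain. By the computation leading to~\eqref{f1}, the conditional density of $Y_1$ given $Y_0=x+1$ is proportional to
\[
f(y)\,y^{-1}F\big(xy/(y-x)\big),\qquad y>x.
\]
The factor multiplying $f(y)$ is nonincreasing in $y$. So this law is stochastically smaller than that of $S$ given $S>x$. By Theorem~\ref{T:right}, the hazard rate $f/\Fb$ is at least $2$ for large arguments, and hence $\E[e^S\mid S>x]\le2e^x+C$ for all $x$. Therefore
\[
\E e^{Y_{j+1}}\le(2/e)\E e^{Y_j}+C,
\]
and $\sup_j\E e^{Y_j}<\infty$. Also $\P(n\Delta_{v_j}\ge1)\le n^2\E\sum_{|v|=j}\Delta_v^2=n^2(2/3)^j$. By the inequalities of Minkowski and Cauchy--Schwarz,
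\[
\|R_n\|_p\le C_p\sum_{j\ge0}\min\{1,\,n^2(2/3)^j\}^{1/(2p)}=O(\ln(2n)).
\]

For the lower bound let $k:=\lfloor\frac18\ln n\rfloor$. Since $\E U^{-1/2}=2$,
\[
\P\Big(\min_{|v|=k}\Delta_v<n^{-1/2}\Big)\le4^kn^{-1/4}\to0.
\]
Off this event, and for large $n$, every node of depth at most $k$ has $n_v\ge1$ and hence $(n_v-1)^+\le n\Delta_v-1$. Then $T_n\le nS-k$.
\end{proof}

\begin{lemma}\label{L:KS}
For all $n\ge1$ and real $l>0$,
\[
0\le F_n(l)-F(l/n)\le Cnl^{-2}\ln(2n).
\]
\end{lemma}

\begin{proof}
The lower bound holds because $T_n\le nS$. The case $n=1$ is Markov's inequality, and both terms vanish if $l<n-1$. Suppose then that $n\ge2$ and $k:=l-n+1\ge0$. By~\eqref{Trec},
\begin{equation}\label{Fn}
F_n(l)=\frac1n\sum_{i=0}^{n-1}F_i(k)F_{n-1-i}(k).
\end{equation}
We have $F_i(k)-F(k/i)=\P(T_i\le k<iS)$. For $i<n$ this event implies $k<iS\le k+R_n$. That happens for at most $1+R_n$ values of $i<n$, and for none unless $nS>k$. Hence
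\[
\sum_{i<n}[F_i(k)-F(k/i)]\le\E[1+R_n;\,nS>k]\le C\ln(2n)\,\Fb(k/n)^{1/2}.
\]
Since $k/n\ge l/n-1$, we have $\Fb(k/n)^{1/2}\le C(n/l)^2$. So we may replace each $F_i(k)$ in~\eqref{Fn} by $F(k/i)$.

The result is a Riemann sum for~\eqref{Feq} with $x=k/(n-1)$, sampled at the points $i/(n-1)\in[i/n,(i+1)/n]$. The integrand has total variation at most $2\Fb(k/n)$, so the sum equals $F(l/(n-1))+O(n/l^2)$. Finally, $F(l/(n-1))-F(l/n)=O(n/l^2)$ because $f(y)=O(y^{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
Lemma~\ref{L:couple} gives the assertion about the mean. It also gives the one about $d_p$, which is at least the difference of the means. Lemma~\ref{L:KS} gives the Kolmogorov--Smirnov upper bound, since only $l\ge n-1$ matters. For the lower bound, note that
\[
\int_0^\infty[F_n(nx)-F(x)]\dd x=\E S-n^{-1}\E T_n\ge cn^{-1}\ln n.
\]
By Lemma~\ref{L:KS}, there is a constant $x_0$ such that the range $x>x_0$ contributes at most $\frac12cn^{-1}\ln n$. Hence, with a new constant $c$,
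\begin{equation}\label{KSlow}
\sup_{0<x\le x_0}[F_n(nx)-F(x)]\ge cn^{-1}\ln n.\qedhere
\end{equation}
\end{proof}

\subsection{Local limit theorem}

\begin{theorem}\label{T:llt}
As $n\to\infty$,
\[
\sup_{k\in\mathbb Z}\big|\P(T_n=k)-n^{-1}f(k/n)\big|=\Theta(n^{-2}\ln n).
\]
\end{theorem}

Put $w_n(k):=F_n(k)+F_n(k-1)$. Taking differences in~\eqref{Fn} and using symmetry, we find
\begin{equation}\label{pn}
p_n(k+n-1)=\frac1n\sum_{i=0}^{n-1}p_i(k)\,w_{n-1-i}(k).
\end{equation}
For integers $k\ge1$ we have, uniformly in $n\ge0$,
\begin{equation}\label{w}
w_n(k)=2F(k/n)+O(k^{-1}\ln(2k)).
\end{equation}
Indeed, there is no error if $n=0$ or $n>2k$. Otherwise apply Lemma~\ref{L:KS} at $l=k$ and as $l\uparrow k$.

In~\eqref{pn} the sum runs over the list size, with the cost held fixed. A second step of the recursion turns it into a sum over the cost, to which Lemma~\ref{L:KS} applies.

\begin{lemma}\label{L:sum}
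As $k\to\infty$ through the integers, uniformly in real $a$,
\[
\sum_{0\le i\le a}p_i(k)=\E[1/S;\,k/S<a]+O(k^{-1}\ln k).
\]
\end{lemma}

\begin{proof}
Both the sum and the expectation vanish if $a\le0$. For $a>0$ the expectation equals $\int_0^as^{-1}f(k/s)\dd s$. This is Lipschitz in $a$ with constant $O(1/k)$, and it is constant for $a\ge k/2$. The first two partitioning steps show that
\begin{equation}\label{min}
T_i\ge i-1+\tfrac12(i-3),
\end{equation}
so $p_i(k)=0$ for $i>(2k+5)/3$. We may therefore assume that $a$ is an integer with $1\le a\le3k/4$.

In the rest of the proof, $i$ and $l$ are linked by $i+l=k+1$. Thus $l>k/4$ whenever $i\le a$. By~\eqref{pn},
\begin{equation}\label{two}
\sum_{i\le a}p_i(k)=\sum_{j=1}^{a-1}\ \sum_{i=j+1}^{a}\frac{p_j(l)\,w_{i-1-j}(l)}i .
\end{equation}
For real $l$ define
\[
\chi_j(l):=\frac2i\,F\Big(\frac l{i-1-j}\Big)\one(j+1\le i\le a).
\]
Since $\P(T_j>k/4)\le4j\E S/k$, it follows from~\eqref{w} that \eqref{two} equals $\sum_j\E\chi_j(T_j)+O(k^{-1}\ln k)$.

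The function $\chi_j$ is supported on an interval contained in $(k/4,\infty)$. On that interval it is nondecreasing and at most $2/j$, so its total variation is at most $4/j$. Integration by parts and Lemma~\ref{L:KS} give
\[
\E\chi_j(T_j)=\E\chi_j(jS)+O(k^{-2}\ln k).
\]
Up to $O(k^{-1}\ln k)$, the sum~\eqref{two} is therefore
\[
\int_1^a\frac1i\sum_{1\le j\le i-1}\frac2j\,f\Big(\frac lj\Big)F\Big(\frac l{i-1-j}\Big)\dd i.
\]
The function $s\mapsto s^{-1}f(l/s)$ vanishes at $0$ and has derivative $O(k^{-2})$, and the factor $F$ is monotone in $j$. So the inner sum differs by $O(i/k^2)$ from
\[
\int_0^{i-1}\frac2s\,f\Big(\frac ls\Big)F\Big(\frac l{i-1-s}\Big)\dd s=f\Big(1+\frac l{i-1}\Big)=f\Big(\frac k{i-1}\Big),
\]
where the first equality is~\eqref{f1} with $S'=l/s$. Finally,
\[
\int_1^af\Big(\frac k{i-1}\Big)\frac{\dd i}i=\int_0^af\Big(\frac ks\Big)\frac{\dd s}s+O(1/k),
\]
by the Lipschitz bound above and the identity $\int_0^\infty s^{-2}f(k/s)\dd s=1/k$.
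\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:llt}]
Write the value of $T_n$ as $k+n-1$, with $n\ge9$. If $k<n/3$, then $p_n(k+n-1)=0$ by~\eqref{min}, and $f((k+n-1)/n)=0$ as well.

Suppose $k\ge n/3$. By Lemma~\ref{L:sum}, $\sum_ip_i(k)=O(1)$, so we may insert~\eqref{w} into~\eqref{pn}. Observe that $F(k/(n-1-i))=\P(i\ge n-1-k/S'')$. Applying Lemma~\ref{L:sum} conditionally on $S''$, and then~\eqref{f1}, we obtain
\begin{align*}
np_n(k+n-1)&=2\E\sum_{n-1-k/S''\le i\le n-1}p_i(k)+O(n^{-1}\ln n)\\
&=2\E\Big[\frac1{S'};\ n-1-\frac k{S''}<\frac k{S'}<n-1\Big]+O(n^{-1}\ln n)\\
&=f\Big(\frac{k+n-1}{n-1}\Big)+O(n^{-1}\ln n).
\end{align*}
Since $yf'(y)$ is bounded, changing the denominator $n-1$ to $n$ costs $O(1/n)$. This proves the upper bound.

Let $\varepsilon_n$ denote the supremum in the theorem. Summing over $0\le k\le nx$ gives $F_n(nx)-F(x)\le(nx_0+1)\varepsilon_n+O(1/n)$ for $x\le x_0$. The lower bound now follows from~\eqref{KSlow}.
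\end{proof}

\begin{remark}
We have not proved that $(n\E S-\E T_n)/\ln n$ converges, although we expect that it does. Nor do we know whether the function $\psi$ in Theorem~\ref{T:left} is constant.
\end{remark}

\end{document}
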